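# A short proof of the law of large numbers for the spatial Muller's ratchet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madeira, Ortgiese and Penington proved that the spatial Muller's ratchet converges to the solution of an infinite system of reaction–diffusion equations. We give a short, self-contained proof of their theorem, under weaker hypotheses. A one-step exponential moment bound deals with the unbounded rates. Taking a supremum over test sequences outside the expectation deals with the infinitely many types. The theorem then follows from Gronwall's inequality, with no tightness argument.

## 1. Introduction

The spatial Muller's ratchet is a system of random walks that reproduce, accumulate mutations and die, at rates depending on the local population density. Foutel-Rodier and Etheridge [4] introduced it and predicted its scaling limit. Madeira, Ortgiese and Penington constructed the process in [2] and proved the prediction in [1, Theorem 2.1]. The difficulty is that there are infinitely many sites and types, the rates are not globally Lipschitz, and the number of particles per site is unbounded. Earlier results for bounded domains [6, 7, 8], or for countably many types without space [9], do not cover this setting.

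To my knowledge, the proof in [1] is the only one so far. It starts from moment bounds obtained in [2] by the method of correlation functions. It then proves space–time increment estimates, a tail estimate in the type variable, and tightness in a Skorokhod space. A second tightness result, in a space of $\ell_1$-valued $L_p$ functions, uses the Díaz–Mayoral compactness theorem. Limit points are identified by the local central limit theorem, and uniqueness and regularity for the limit equation come from a third paper [3].

**What is new.** We prove the whole of [1, Theorem 2.1], including its assertions about the limit equation, without any of these ingredients. Two observations reduce it to the classical Gronwall argument of Kurtz [5].

1. The number $n$ of particles at a given site and time satisfies $\mathbb E\,2^{n}\le e^{KN}$, where $N$ is the density scale (Lemma 3). This takes one generator computation. So the density at a given point exceeds a *fixed* level only with probability at most $e^{-N}$, and the reaction term is effectively Lipschitz.

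2. Tested against a bounded sequence $w$, the reaction term is a polynomial in three linear functionals of the density, each of norm at most $1$ when $\|w\|_\infty\le1$. So Gronwall's inequality closes for a distance in which the supremum over $w$ is taken *outside* the expectation (Proposition 6). In this distance the noise is $O(N^{-1/2})$, whatever the number of types.

The proof also removes several hypotheses of [1]. We need no relation between $N$ and the rate at which the lattice spacing tends to zero, and no monotonicity or decay of the fitnesses. The initial profile need not be continuous almost everywhere or have uniformly small tails.

**Borrowed ideas.** Testing against the random walk kernel is standard [10, 11] and is also done in [1]. The product in Lemma 3 is the generating function of the factorial polynomials behind the correlation functions of [12], and it resembles McKean's products [13]. Distances with the supremum outside the expectation are familiar from particle filtering; see for example [14].

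## 2. The model and the theorem

For $a\in\ell_1=\ell_1(\mathbb N_0)$ write $|a|=\sum_k|a_k|$, and let $\ell_1^+$ be the cone of non-negative sequences. Let $W$ be the closed unit ball of $\ell_\infty$, and write $w\cdot a=\sum_k w_ka_k$ and $\mathbf 1=(1,1,\dots)$. We assume:

- **(H1)** $L_N,m_N>0$, $L_N\to\infty$ and $m_N/L_N^2\to m\in(0,\infty)$.
- **(H2)** $\mu\in[0,1]$, and $s_k\in[0,1]$ for all $k\ge0$.
- **(H3)** $q_+,q_-$ are polynomials, non-negative on $[0,\infty)$, with $0\le\deg q_+<\deg q_-$.
- **(H4)** $f:\mathbb R\to\ell_1^+$ is measurable and $\|f\|_\infty:=\operatorname{ess\,sup}|f|<\infty$.

Assumptions 1–4 of [1] imply these. After changing $f$ on a null set, we may suppose that $f$ is Borel and $|f|\le\|f\|_\infty$ everywhere. Define
$$(Ba)_k=(1-\mu)s_ka_k+\mu s_{k-1}a_{k-1},\qquad F(a)=q_+(|a|)\,Ba-q_-(|a|)\,a,$$
where the term with index $-1$ is omitted. We use only that $B$ is a positive linear contraction of $\ell_1$; in particular $B^*W\subset W$. The map $F$ is bounded and Lipschitz on bounded sets. By (H3),
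$$\kappa:=\sup_{\rho\ge0}\ \rho\big(q_+(\rho)-\tfrac12q_-(\rho)\big)\in[0,\infty).$$

**The particle system.** Put $h=1/L_N$ and $\Lambda=h\mathbb Z$. A configuration $\xi$ has $\xi_k(y)\in\mathbb N_0$ particles of type $k$ at $y\in\Lambda$. The state space $\mathcal S$ consists of the configurations with
$$\|\xi\|_{\mathcal S}:=\sum_{y\in\Lambda}(1+|y|)^{-2}|\xi(y)|<\infty,$$
and carries the metric given by this norm. Let $\mathcal L$ be the generator with the following transitions, for each $y$ and $k$:

- a particle of type $k$ jumps from $y$ to $y+h$ at rate $\frac{m_N}{2}\xi_k(y)$, and likewise to $y-h$;
- a particle of type $k$ is born at $y$ at rate $q_+(|\xi(y)|/N)\,(B\xi(y))_k$;
- a particle of type $k$ dies at $y$ at rate $q_-(|\xi(y)|/N)\,\xi_k(y)$.

Let $\eta=\eta^N$ be a càdlàg $\mathcal S$-valued process with generator $\mathcal L$, started from
$$\eta_k(0,y)=\Big\lfloor \frac Nh\int_{y-h/2}^{y+h/2}f_k(x)\,dx\Big\rfloor .$$
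By "with generator $\mathcal L$" we mean only the following.

> **(MP)** Let $\phi:\mathcal S\to\mathbb R$ be bounded and continuous. Suppose that, for some constant $c$, adding one particle at any site $y$ changes $\phi$ by at most $ce^{-|y|}$. Then $\phi(\eta(t))-\int_0^t\mathcal L\phi(\eta(s))\,ds$ is a martingale in the right-continuous natural filtration.

The process in the statement of [1, Theorem 2.1] satisfies this martingale problem, for a larger class of $\phi$ [2, Theorem 2.2]. Our theorem holds for every solution of (MP), so the construction of the process plays no part in the proof.

Let $u^N(t,\cdot)$ be the linear interpolation of $\eta(t,\cdot)/N$. We identify densities with measures and regard $u^N(t)$ as an element of $\mathcal M^{\mathbb N_0}$. Here $\mathcal M$ is the space of non-negative Radon measures on $\mathbb R$ with the vague topology, and $\mathcal M^{\mathbb N_0}$ has the product topology. Write $\langle v,\varphi\rangle=\int v\varphi\,dx$.

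**The limit equation** is
$$\partial_tu=\tfrac m2\,\partial_x^2u+F(u),\qquad u(0)=f.$$
Let $P_t$ be convolution with the centred Gaussian density $\gamma_t$ of variance $mt$. As in [1], a *mild solution* satisfies
$$u(t)=P_tf+\int_0^tP_{t-s}F(u(s))\,ds \tag{1}$$
at almost every $(t,x)$. A *weak solution* has $u(0)=f$ almost everywhere, has $u$, $F(u)$ and each $u(t)$ locally integrable, and satisfies
$$\langle u_k(t),\varphi(t)\rangle=\langle f_k,\varphi(0)\rangle+\int_0^t\Big(\big\langle u_k,(\partial_s+\tfrac m2\partial_x^2)\varphi\big\rangle+\langle F_k(u),\varphi\rangle\Big)ds \tag{2}$$
for all $k$, all $t>0$ and all $\varphi\in C_c^{1,2}([0,\infty)\times\mathbb R)$.

**Theorem 1.** *Assume (H1)–(H4).*

**(a)** *There is a function $u:[0,\infty)\times\mathbb R\to\ell_1^+$ that satisfies (1) at every point, with $|u(t,x)|\le\|f\|_\infty+\kappa t$. Each $u_k$ belongs to $C^{1,2}((0,\infty)\times\mathbb R)$. Moreover $u$ is a weak solution, and $t\mapsto u(t)$ is continuous in $\mathcal M^{\mathbb N_0}$.*

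**(b)** *Let $v$ be a non-negative mild solution that is essentially bounded on $[0,T]\times\mathbb R$ for every $T$. Then $v=u$ almost everywhere. If $v$ is also a weak solution, then $v(t)=u(t)$ in $\mathcal M^{\mathbb N_0}$ for every $t$.*

**(c)** *For every $T>0$ and every metric $d$ inducing the topology of $\mathcal M^{\mathbb N_0}$,*
$$\sup_{t\le T}d\big(u^N(t),u(t)\big)\longrightarrow0\quad\text{in probability.}$$
*In particular, $u^N\to u$ in distribution in $\mathcal D([0,\infty),\mathcal M^{\mathbb N_0})$ with the $J_1$ topology.*

This contains every assertion of [1, Theorem 2.1].

From now on fix $T>0$ and put
$$K=\|f\|_\infty+\kappa T,\qquad R=2K+2.$$
Constants $C$ may depend on $T$ and on the data in (H1)–(H4). They do not depend on $N$, on times in $[0,T]$, on positions, or on $w\in W$.

## 3. The limit equation: proof of (a) and (b)

**Existence.** Let $\tilde F(a)=\min\{1,(K+1-|a|)^+\}\,F(a)$ and $\lambda=\max_{[0,K+1]}q_-$. Then $G(a)=\tilde F(a)+\lambda a$ maps $\ell_1^+$ to itself and has a finite Lipschitz constant $\beta>0$. Consider the map
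$$v\longmapsto e^{-\lambda t}P_tf+\int_0^te^{-\lambda(t-s)}P_{t-s}G(v(s))\,ds$$
on bounded Borel functions $[0,T]\times\mathbb R\to\ell_1^+$. It contracts the complete metric $\sup_{t,x}e^{-2\beta t}|v-v'|$ by a factor $\frac12$. Let $u$ be its fixed point.

Fix $(t,x)$. By the semigroup property, $z(s)=P_{t-s}u(s)(x)$ is absolutely continuous on $[0,t]$, and
$$z'(s)=-\lambda z(s)+P_{t-s}G(u(s))(x)=P_{t-s}\tilde F(u(s))(x).$$
Integrating gives (1) with $\tilde F$ in place of $F$. Since $\mathbf 1\cdot\tilde F\le\kappa$ on $\ell_1^+$, summing the coordinates gives $|u(t,x)|\le\|f\|_\infty+\kappa t\le K$. Hence $\tilde F(u)=F(u)$, and (1) holds everywhere on $[0,T]\times\mathbb R$.

**Uniqueness.** Let $v$ be a non-negative, essentially bounded mild solution on $[0,T]\times\mathbb R$. Let $\beta'>0$ be a Lipschitz constant for $F$ on a ball containing the essential ranges of $u$ and $v$. By (1), the finite number $\operatorname{ess\,sup}e^{-2\beta' t}|u-v|$ is at most half of itself. So $u=v$ almost everywhere, and the right-hand sides of (1) for $u$ and $v$ agree everywhere. In particular, the solutions constructed for different $T$ are consistent, and they define $u$ for all times.

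**Regularity.** By scaling, $\|\partial_x\gamma_r\|_{L^1}=Cr^{-1/2}$ and $\|\partial_r\gamma_r\|_{L^1}=Cr^{-1}$. Since $\log(1+\delta/r)\le\sqrt{\delta/r}$, it follows that
$$\|\gamma_{r+\delta}(\cdot+z)-\gamma_r\|_{L^1}\le C(|z|+\sqrt\delta\,)\,r^{-1/2}.$$
As $f$ and $F(u)$ are bounded, (1) gives
$$|u(t+\delta,x+z)-u(t,x)|\le C(|z|+\sqrt\delta\,)\,t^{-1/2},\qquad 0<t\le t+\delta\le T.$$
Thus each $F_k(u)$ is bounded and Hölder continuous on $[\varepsilon,T]\times\mathbb R$, for every $\varepsilon>0$.

We now use a classical fact about the scalar heat equation [15, Chapter 1, Theorem 12]. If the initial datum and the source are bounded and continuous, and the source is Hölder continuous in $x$ uniformly in $t$, then Duhamel's formula defines a $C^{1,2}$ solution after the initial time. Apply this to (1) restarted at time $\varepsilon$. It shows that $u_k$ is $C^{1,2}$ and solves its equation classically for $t>0$.

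Multiply that equation by $\varphi$ and integrate by parts on $[\varepsilon,t]\times\mathbb R$. Since $u_k(\varepsilon)=P_\varepsilon f_k+O(\varepsilon)\to f_k$ in $L^1_{\rm loc}$, letting $\varepsilon\downarrow0$ gives (2). The right-hand side of (2) is continuous in $t$, which gives the continuity in (a). It is also unchanged when $u$ is modified on a space–time null set, which gives the last assertion of (b). ∎

## 4. Two martingale estimates

We first record Dynkin's formula for time-dependent functions. This is routine, but we derive it from (MP) for completeness.

Fix $t\le T$. Call $g:[0,t]\times\Lambda\to\mathbb R$ *admissible* if it is $C^1$ in time and $|g_s(y)|+|\partial_sg_s(y)|\le ce^{-|y|}$ for some $c$, which may depend on $N$. For $n\ge\|\eta(0)\|_{\mathcal S}$, let $\tau_n=\inf\{s:\|\eta(s)\|_{\mathcal S}>n\}$. Then $\tau_n\uparrow\infty$, because the paths are càdlàg.

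**Lemma 2.** *Let $g$ be admissible, $w\in W$ and $\psi\in C^1(\mathbb R)$. Put $\phi_s(\xi)=\psi\big(\sum_yg_s(y)\,w\cdot\xi(y)\big)$. Then*
$$\phi_s(\eta(s))-\int_0^s(\partial_r\phi_r+\mathcal L\phi_r)(\eta(r))\,dr,\qquad s\le t,$$
*stopped at $\tau_n$, is a bounded martingale.*

*Proof.* Suppose first that $\psi$ and $\psi'$ are bounded, so that (MP) applies to each $\phi_s$. Take a partition of $[0,t]$, and let $\underline s\le s\le\bar s$ be the nearest partition points to $s$. On each interval of the partition, apply (MP) to $\phi$ frozen at the right endpoint. Summing shows that
$$\phi_{\bar s}(\eta(s))-\int_0^{\bar s}(\partial_r\phi_r)(\eta(\underline r))\,dr-\int_0^s\mathcal L\phi_{\bar r}(\eta(r))\,dr$$
is a martingale. On $\{\|\xi\|_{\mathcal S}\le n\}$ we have $|\xi(y)|\le n(1+|y|)^2$, so the rates grow at most polynomially in $y$. Hence $\partial_r\phi_r(\xi)$ and $\mathcal L\phi_r(\xi)$ are bounded and jointly continuous there. Stop at $\tau_n$, let the mesh tend to zero, and use bounded convergence.

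For general $\psi$, choose a compact interval $I$ that contains the argument of $\psi$ whenever $\xi$ is within one transition of $\{\|\cdot\|_{\mathcal S}\le n\}$. Apply the first case to a non-negative function that vanishes exactly on $I$. The integral term is then zero up to $\tau_n$, so the argument stays in $I$ almost surely, up to and including $\tau_n$. We may therefore modify $\psi$ outside $I$ and reduce to the first case. ∎

Let $S$ be the simple random walk on $\Lambda$ with jump rate $m_N$, started at $0$. Its generator and semigroup act on functions on $\Lambda$, or on $\mathbb R$, by
$$Av(x)=\tfrac{m_N}2\big(v(x+h)+v(x-h)-2v(x)\big),\qquad P^N_tv(x)=\mathbb E\,v(x+S_t).$$
For fixed $t\le T$ and $x\in\Lambda$, put $p_s(y)=\mathbb P(x+S_{t-s}=y)$. Then
$$0\le p_s\le1,\qquad \sum_yp_s(y)=1,\qquad p_t=1_{\{x\}},\qquad \partial_sp_s+Ap_s=0. \tag{3}$$
Since $p_s(y)\le e^{-|y-x|}\,\mathbb Ee^{|S_{t-s}|}$, both $p$ and $\log(1+p)$ are admissible.

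**Lemma 3 (exponential moment).** *For all $t\le T$ and $x\in\Lambda$,*
$$\mathbb E\,2^{|\eta(t,x)|}\le e^{NK}.$$

*Proof.* Lemma 2, with $g=\log(1+p)$, $w=\mathbf 1$ and $\psi=\exp$, applies to
$$\Phi_s(\xi)=\prod_{y\in\Lambda}\big(1+p_s(y)\big)^{|\xi(y)|}.$$
A birth at $y$ multiplies $\Phi_s$ by $1+p_s(y)$, and a death at $y$ divides it by the same factor. A jump acts as a death at one site and a birth at the other. So, with $\rho_y=|\xi(y)|/N$,
$$\frac{\partial_s\Phi_s+\mathcal L\Phi_s}{\Phi_s}=\sum_y\left[|\xi(y)|\,\frac{(\partial_sp_s+Ap_s)(y)}{1+p_s(y)}+p_s(y)\Big(q_+(\rho_y)|B\xi(y)|-\frac{q_-(\rho_y)|\xi(y)|}{1+p_s(y)}\Big)\right].$$
By (3), the first term in the square bracket vanishes, and the sum is at most
$$N\sum_yp_s(y)\,\rho_y\big(q_+(\rho_y)-\tfrac12q_-(\rho_y)\big)\le N\kappa .$$
Gronwall's inequality for the stopped process, followed by Fatou's lemma, gives
$$\mathbb E\,\Phi_t(\eta(t))\le e^{N\kappa t}\,\Phi_0(\eta(0)).$$
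Finally, $\Phi_t(\eta(t))=2^{|\eta(t,x)|}$, and $\Phi_0(\eta(0))\le\exp\sum_yp_0(y)|\eta(0,y)|\le e^{N\|f\|_\infty}$. ∎

Put $X(t,y)=\eta(t,y)/N$. Extend $X(t,\cdot)$ to a step function on $\mathbb R$, constant on each cell $[y-h/2,y+h/2)$ with $y\in\Lambda$. Let
$$Q(\rho)=\rho\big(1+q_+(\rho)+q_-(\rho)\big),$$
so that $|a|+|F(a)|\le Q(|a|)$. By Lemma 3 and Jensen's inequality, $\mathbb E\,2^{|X(t,x)|}\le e^K$. Together with Markov's inequality, this gives, for all $t\le T$ and $x\in\mathbb R$,
$$\mathbb E\,Q(|X(t,x)|)^2\le C,\qquad \mathbb P(|X(t,x)|>R)\le e^{NK}\,4^{-N(K+1)}\le e^{-N}. \tag{4}$$

**Lemma 4 (noise).** *Let $g$ be admissible and $w\in W$. Put $Y_s=\sum_yg_s(y)\,w\cdot X(s,y)$, and define $M$ by*
$$Y_s=Y_0+\int_0^s\sum_y\Big[(\partial_rg_r+Ag_r)(y)\;w\cdot X(r,y)+g_r(y)\;w\cdot F(X(r,y))\Big]dr+M_s .$$
*Then, with $C$ independent of $g$,*
$$\mathbb E\sup_{s\le t}M_s^2\le\frac CN\int_0^t\sum_y\Big[g_s(y)^2+m_N\big(g_s(y+h)-g_s(y)\big)^2\Big]ds .$$

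*Proof.* Apply Lemma 2 with $\psi(z)=z/N$ and with $\psi(z)=(z/N)^2$. The first choice shows that $M$ is a local martingale. Compare the second with $Y^2=Y_0^2+2\int Y_-\,dY+[M]$. This shows that the predictable bracket of $M$ is $\int_0^s\Gamma_r\,dr$, where $\Gamma$ is the sum over all transitions of the rate times the squared increment of $Y$.

Births and deaths at $y$ have total rate at most $NQ(|X(s,y)|)$, and each changes $Y$ by at most $|g_s(y)|/N$. Jumps from $y$ to a given neighbour $y'$ have total rate $\frac12m_NN|X(s,y)|$, and each changes $Y$ by at most $|g_s(y')-g_s(y)|/N$. The claim follows from (4) and Doob's inequality. ∎

Now take $g=p$. By (3) and summation by parts,
$$\sum_yp_s(y)^2\le1,\qquad m_N\sum_y\big(p_s(y+h)-p_s(y)\big)^2=\frac{d}{ds}\sum_yp_s(y)^2 .$$
So the last integral in Lemma 4 is at most $T+1$. We obtain the discrete counterpart of (1): the remainder
$$Z(t):=X(t)-P^N_tX(0)-\int_0^tP^N_{t-s}F(X(s))\,ds$$
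satisfies
$$\sup_{w\in W}\ \mathbb E\,\big(w\cdot Z(t,x)\big)^2\le C/N . \tag{5}$$
This holds for all $x\in\mathbb R$, because $Z(t,\cdot)$ is constant on cells.

## 5. Convergence at a fixed time

For a real-valued or $\ell_1$-valued function $v$ on $\mathbb R$, put
$$\|v\|=\int_{\mathbb R}\frac{|v(x)|}{1+x^2}\,dx .$$

**Lemma 5.** *Let $t\le T$ and $\|v\|<\infty$. Then:*

1. *$\|P^N_tv\|+\|P_tv\|\le C\|v\|$;*
2. *$\|(P_t^N-P_t)v\|\to0$ as $N\to\infty$;*
3. *$\|X(0)-f\|\to0$ as $N\to\infty$.*

*Proof.* 1. The inequality $1+(x+z)^2\le2(1+x^2)(1+z^2)$ gives $\|v(\cdot+z)\|\le2(1+z^2)\|v\|$. Average over $z$, using $\mathbb ES_t^2=m_Nh^2t\le C$ for the walk and the variance $mt$ for the Gaussian.

2. We have $\mathbb Ee^{i\theta S_t}=\exp\big(m_Nt(\cos\theta h-1)\big)\to e^{-mt\theta^2/2}$, so the law of $S_t$ converges weakly to the Gaussian law. By bounded convergence, the claim holds when $v$ is bounded and continuous with finitely many non-zero coordinates. Such functions are dense for $\|\cdot\|$, and part 1 extends the claim to all $v$.

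3. Apply Lebesgue's differentiation theorem to each $f_k$ and to $|f|$. For almost every $x$, it gives $X_k(0,x)\to f_k(x)$ for all $k$, and $\limsup_N|X(0,x)|\le|f(x)|$. For $a,b\in\ell_1^+$ we have
$$|a-b|=|a|-|b|+2\sum_k(b_k-a_k)^+ . \tag{6}$$
Dominated convergence in the sum now shows that $|X(0,x)-f(x)|\to0$ almost everywhere. This function is bounded by $2\|f\|_\infty$, so the claim follows. ∎

We measure the error by
$$D_N(t)=\sup_{w\in W}\ \mathbb E\,\big\|w\cdot\big(X(t)-u(t)\big)\big\| .$$
By (4), $D_N\le C$ on $[0,T]$. By dominated convergence, the supremum can be restricted to finitely supported rational $w$, so $D_N$ is measurable.

**Proposition 6.** *For every $t\le T$,*
$$\sup_{w\in W}\ \mathbb E\,\big\|w\cdot\big(F(X(t))-F(u(t))\big)\big\|\le C\big(D_N(t)+e^{-N/2}\big), \tag{7}$$
*and $D_N(t)\to0$ as $N\to\infty$.*

*Proof.* For $a\in\ell_1^+$,
$$w\cdot F(a)=q_+(\mathbf 1\cdot a)\,(B^*w\cdot a)-q_-(\mathbf 1\cdot a)\,(w\cdot a).$$
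This is a fixed polynomial in the three numbers $\mathbf 1\cdot a$, $B^*w\cdot a$ and $w\cdot a$, each of modulus at most $|a|$. Hence, for $a,b\in\ell_1^+$ with $|b|\le R$,
$$\big|w\cdot(F(a)-F(b))\big|\le C\sum_{w'\in\{\mathbf 1,\,B^*w,\,w\}}\big|w'\cdot(a-b)\big|+\big(Q(|a|)+C\big)1_{\{|a|>R\}} .$$
Take $a=X(t,x)$ and $b=u(t,x)$. By (4) and the Cauchy–Schwarz inequality, the last term has expectation at most $Ce^{-N/2}$. All three sequences $w'$ lie in $W$, so integrating over $x$ proves (7).

Next, subtract (1) from the definition of $Z$:
$$\begin{aligned}X(t)-u(t)={}&Z(t)+P^N_t\big(X(0)-f\big)+(P_t^N-P_t)f\\&+\int_0^t(P^N_{t-s}-P_{t-s})F(u(s))\,ds+\int_0^tP^N_{t-s}\big(F(X(s))-F(u(s))\big)\,ds .\end{aligned}$$
Pair this with $w$, take $\mathbb E\|\cdot\|$, and then take the supremum over $w\in W$. The first term contributes $O(N^{-1/2})$, by (5). The next three terms are deterministic and tend to zero in $\|\cdot\|$, by Lemma 5 and bounded convergence in $s$. For the last term use part 1 of Lemma 5 and (7). For each fixed $t\le T$ we obtain
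$$D_N(t)\le o(1)+C\int_0^tD_N(s)\,ds .$$
The functions $D_N$ are uniformly bounded. By Fatou's lemma, $D=\limsup_ND_N$ therefore satisfies $D(t)\le C\int_0^tD(s)\,ds$. Gronwall's inequality gives $D=0$. ∎

## 6. Uniformity in time: proof of (c)

Fix $k$ and $\varphi\in C_c^\infty(\mathbb R)$. Constants may now also depend on $\varphi$. Put
$$\varphi_N(x)=\frac1h\int_{x-h/2}^{x+h/2}\varphi,\qquad g(y)=\int_{y-h/2}^{y+h/2}\varphi_N\quad(y\in\Lambda).$$
The linear interpolation $u^N$ is the moving average of the step function $X$ over a window of length $h$. Therefore
$$\langle u_k^N(t),\varphi\rangle=\langle X_k(t),\varphi_N\rangle=\sum_yg(y)X_k(t,y).$$
Apply Lemma 4 on $[0,T]$ to this time-independent $g$, with $w$ the $k$-th unit vector:
$$\langle u^N_k(t),\varphi\rangle=\langle X_k(0),\varphi_N\rangle+\int_0^t\Big(\langle X_k(s),A\varphi_N\rangle+\langle F_k(X(s)),\varphi_N\rangle\Big)ds+M_t .$$
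The function $g$ is supported on at most $C/h$ sites, with $|g|\le Ch$ and $|g(\cdot+h)-g|\le Ch^2$. So $\mathbb E\sup_{t\le T}M_t^2\le Ch/N$.

By Taylor's formula, $\varphi_N\to\varphi$ and $A\varphi_N\to\frac m2\varphi''$ uniformly, with supports in a fixed compact set. By (4), replacing these functions by their limits produces an error whose supremum over $t\le T$ tends to zero in mean. Now subtract (2) and use Proposition 6 and bounded convergence:
$$\mathbb E\sup_{t\le T}\big|\langle u^N_k(t)-u_k(t),\varphi\rangle\big|\le o(1)+CD_N(0)+C\int_0^TD_N(s)\,ds\longrightarrow0 . \tag{8}$$

Choose $\varphi_1,\varphi_2,\ldots\in C_c^\infty(\mathbb R)$ that determine vague convergence. The metric
$$d_0(\nu,\nu')=\sum_{j\ge1,\ k\ge0}2^{-j-k}\min\big\{1,|\langle\nu_k-\nu_k',\varphi_j\rangle|\big\}$$
induces the topology of $\mathcal M^{\mathbb N_0}$, and (8) proves (c) for $d_0$.

Let $d$ be any other metric for this topology. The set $u([0,T])$ is compact by (a). So for each $\varepsilon>0$ there is $\delta>0$ such that $d_0(\nu,u(t))<\delta$ implies $d(\nu,u(t))<\varepsilon$, for all $\nu$ and all $t\le T$. This proves (c) for $d$.

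Finally, $T$ was arbitrary, and locally uniform convergence implies $J_1$ convergence. Hence $u^N\to u$ in probability, and so in distribution, in the $J_1$ topology. This completes the proof of Theorem 1. ∎

**Remark.** Convergence of the densities in the full $\ell_1$ norm follows at each fixed time. Indeed, by (6) and dominated convergence,
$$\mathbb E\|X(t)-u(t)\|\le D_N(t)+2\sum_k\min\big\{D_N(t),\|u_k(t)\|\big\}\longrightarrow0 .$$
So no mass escapes to infinite mutation number, even when the fitnesses $s_k$ do not tend to zero.
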